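\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\makeatletter
\renewcommand{\@seccntformat}[1]{\S\csname the#1\endcsname.\ }
\makeatother
\newcommand{\R}{\mathbb R}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\tih}{\tilde h}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large\bf Prescribed Tension Fields and the Convexity of Distance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:} We give short proofs of the a priori estimates and the existence theorem of Chen and Jost for maps with prescribed tension field into nonpositively curved manifolds. One constant in their $W^{2,2}$ estimate is corrected, and their eigenvalue condition is relaxed to the optimal one.

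{\bf MR Classification:} 58E20, 53C22.
\end{quote}

\section{Introduction}

For a function $f$ on a closed Riemannian manifold $M$, the $L^2$ theory of the Poisson equation takes three steps. Integration by parts gives $\|df\|^2\le\|\Delta f\|\,\|f-c\|$ for each constant $c$. The Poincar\'e inequality bounds $\|f-c\|$ by $\|df\|$ when $c$ is the mean value. A second integration by parts then controls the Hessian. On a domain with boundary, the Dirichlet problem can be solved by the maximum principle and the continuity method. Our purpose is to show that little more is needed for maps.

Let $N$ be a complete manifold of {\bf nonpositive sectional curvature}. For a map $f:M\to N$, the Laplacian becomes the tension field
\[
\tau(f)=\operatorname{trace}\nabla df,
\]
and the Poisson equation becomes $\tau(f)=V(x,f)$. The case $V=0$ is that of harmonic maps, whose existence was established by Eells--Sampson \cite{ES} and Hamilton \cite{H}. In general the equation is not variational. Following work of von Wahl and of Jost--Yau, for which we refer to their introduction, Chen and Jost \cite{CJ} obtained two results on it: an estimate for the first and second derivatives of a map in terms of its tension field and homotopy class, and a solution of the Dirichlet problem.

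\medskip
We treat the estimate in \S2. For compact $M$ and $N$, we prove
\begin{equation}\label{main}
\|df\|\le\|dh\|+C\|\tau(f)\|
\end{equation}
for any two maps $f,h$ in a given homotopy class. For harmonic $h$ this is \cite[Theorem 2.1]{CJ}, and the $W^{2,2}$ estimate \cite[Theorem 2.2]{CJ} follows by Bochner's formula. The latter needs one correction. It is printed with the coefficient $1+\|\Ric^M\|_\infty$ in front of $\|dh\|^2$. We prove it with every larger coefficient, and show by an example that the printed value is false in general.

The difficulty in \eqref{main} is to find a substitute for the Poincar\'e inequality. Chen and Jost argue by contradiction, using the convergence of minimizing sequences to harmonic maps. Our example shows that the resulting Lemma 2.2 of \cite{CJ} can fail close to a harmonic map. The inequality that is really needed, \eqref{width} below, is due to Kappeler, Kuksin and Schroeder \cite{KKS}, as is its use for a priori bounds. They derive it from a corresponding theorem for maps of metric graphs. Kokarev \cite{Ko} gave another proof, based on the existence, Lipschitz regularity and compactness properties of harmonic maps and on Rellich's theorem.

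Here we replace the map by a single point, its center of mass, and move that point by a counting argument. This needs neither graphs, nor harmonic maps, nor limits of maps, and the constant is explicit. The devices themselves are known. Linearization at a center of mass is familiar from nonlinear spectral gap estimates, see e.g.\ \cite{IN}. The counting is that of the classical exponential bound for conjugating elements \cite[III.$\Gamma$.1.12]{BH}. It yields a linear bound because we apply it only on a short initial part of a geodesic, a use of convexity that also occurs in \cite{CJ} and \cite{Ko}.

\medskip
In \S3 we solve the Dirichlet problem when $\nabla V\ge-\mu$ and $\mu$ is less than the first eigenvalue $\lambda(\Omega)$ of the domain. This contains \cite[Theorem 3.2]{CJ}, where $\mu<\frac34\lambda(\Omega)$. The proof there goes through a heat flow, an $L^4$ estimate, Moser iteration and a weighted Bochner computation. We do not study the flow. Instead, we apply the maximum principle twice to the distance function of the target. The first application follows Schoen--Yau \cite{SY} and the barrier argument of \cite{CJ}. The second is the two-point method of Ishii--Lions \cite{IL}, in the Riemannian form known from Kendall \cite{Ke} and Andrews--Clutterbuck \cite{AC}. For the use of the function $d(f(x),f(y))$ in harmonic map theory, see also Zhang--Zhu \cite{ZZ}.

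\section{The $W^{2,2}$ estimate}

All manifolds are connected. We use the following standard properties of the universal cover $\tN$ (see \cite[Part II]{BH}). Each $\exp_y$ is a diffeomorphism with $1$-Lipschitz inverse, and the distance $d$ is convex on $\tN\times\tN$ and smooth off the diagonal.

In this section $M$ and $N$ are compact, maps are smooth, and $\|\cdot\|$ is the norm of $L^2(M)$. Fix a homotopy class of maps $M\to N$, relative to $\partial M$ if there is a boundary, and a homomorphism
\[
\rho:\pi_1(M)\to\Gamma=\pi_1(N)
\]
induced by it. Each $f$ in the class has a $\rho$-equivariant lift $\tf:\tM\to\tN$, that is, one with $\tf(\gamma x)=\rho(\gamma)\tf(x)$. If $z$ lies in the centralizer $Z$ of the image of $\rho$ in $\Gamma$, then $z\tf$ is another such lift.

Let $\tf,\tih$ be $\rho$-equivariant lifts of $f,h$ that agree over $\partial M$. Then $d(\tf,\tih)$ is a function on $M$, and the geodesics from $\tf(x)$ to $\tih(x)$ define a homotopy $f_t$ from $f$ to $h$. Since $d$ is convex, $|df_t(e)|$ is convex in $t$ for each tangent vector $e$. Hence $\|df_t\|^2$ is convex. Its derivative at $t=0$ is $-2\int_M\langle\tau(f),\exp_{\tf}^{-1}\tih\rangle$, and so
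\begin{equation}\label{first}
\|df\|^2-\|dh\|^2\le2\,\|\tau(f)\|\,\|d(\tf,\tih)\|.
\end{equation}
Therefore \eqref{main} follows by division as soon as the lifts can be chosen with
\begin{equation}\label{width}
\|d(\tf,\tih)\|\le C\big(\|df\|+\|dh\|\big).
\end{equation}

If $\partial M\ne\emptyset$, we obtain the lifts by lifting a homotopy relative to $\partial M$. The Lipschitz function $d(\tf,\tih)$ then vanishes on $\partial M$, and its gradient is bounded by $|df|+|dh|$. This gives \eqref{width} with $C=\lambda(M)^{-1/2}$, where $\lambda(M)$ is the first Dirichlet eigenvalue.

Now let $M$ be closed. Choose a bounded fundamental domain $F\subset\tM$, generators $\gamma_1,\dots,\gamma_k$ of $\pi_1(M)$, and a point $o\in\tN$. Put $\sigma_i=\rho(\gamma_i)$ and consider the convex function
\[
D(y)=\max_i d(y,\sigma_iy),\qquad y\in\tN .
\]

\begin{lemma}\label{center}
There is a constant $C$, depending only on $M$, $F$ and the $\gamma_i$, such that for each $\rho$-equivariant $\tf$ some $y\in\tN$ satisfies
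\[
\|d(\tf,y)\|_{L^2(F)}+D(y)\le C\|df\|.
\]
\end{lemma}

\begin{proof}
Fix a bounded connected smooth domain $B\subset\tM$ containing $F$ and all $\gamma_iF$. Let $y$ minimize the proper function $\int_Bd^2(\tf(x),\cdot)\,dx$ on $\tN$. The gradient vanishes at $y$, which says that the vector-valued function $u=\exp_y^{-1}\tf$ has mean zero on $B$. Moreover $|u|=d(\tf,y)$ and $|du|\le|d\tf|$. As finitely many translates of $F$ cover $B$, the ordinary Poincar\'e inequality gives
\[
\|d(\tf,y)\|_{L^2(B)}\le C\|df\|.
\]
By equivariance,
\[
d(y,\sigma_iy)\le d\big(y,\tf(\gamma_ix)\big)+d\big(\tf(x),y\big).
\]
Taking the $L^2$ norm over $x\in F$ bounds $D(y)$.
\end{proof}

\begin{lemma}\label{count}
If $\rho$ is nontrivial, there is a constant $C$ such that
\[
\min_{z\in Z}d(o,zy)\le C\,D(y)\qquad\text{for all }y\in\tN.
\]
\end{lemma}

\begin{proof}
Let $r$ be the diameter of $N$ and $\iota>0$ its injectivity radius. Since some $\sigma_i\neq1$, we have $D\ge\iota$. Let $P$ be the finite number of $k$-tuples of elements of $\Gamma$ that move $o$ by at most $2D(o)+2r$. We show that $C=3rP/\iota$ will do.

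As $D$ is $Z$-invariant, we may assume that $y$ is a point of its $Z$-orbit nearest to $o$. Suppose that $L=d(o,y)>3rPD(y)/\iota$. For $j=0,\dots,P$, let $y_j$ be the point of the segment from $o$ to $y$ at distance $3rj$ from $o$. By convexity,
\[
D(y_j)\le D(o)+\frac{3rj}{L}D(y)\le D(o)+\iota\le2D(o).
\]
Choose $a_j\in\Gamma$ with $d(a_jo,y_j)\le r$. Every entry of the tuple $(a_j^{-1}\sigma_ia_j)_{i=1}^k$ moves $o$ by at most $2D(o)+2r$. Hence two of these $P+1$ tuples coincide, say for $j<l$. Then $z=a_ja_l^{-1}$ belongs to $Z$, and $d(y_j,zy_l)\le2r$. Thus
\[
d(o,zy)\le d(o,y_j)+2r+d(y_l,y)=L+2r-3r(l-j)<L,
\]
contrary to the choice of $y$.
\end{proof}

Suppose that $\rho$ is nontrivial. Given $\tf$, take $y$ from Lemma \ref{center} and then $z$ from Lemma \ref{count}. Since $d(z\tf,o)\le d(\tf,y)+d(zy,o)$, the lift $z\tf$ satisfies
\[
\|d(z\tf,o)\|_{L^2(F)}\le C\|df\|.
\]
Choosing the lift of $h$ in the same way, we get \eqref{width} from the triangle inequality.

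If $\rho$ is trivial, the constant map $y$ of Lemma \ref{center} is itself equivariant. Using it for $\tih$ in \eqref{first} gives $\|df\|\le2C\|\tau(f)\|$, which implies \eqref{main} for every $h$. In all cases we have proved

\begin{theorem}\label{energy}
Let $M$ be compact, possibly with boundary, and let $N$ be closed with nonpositive sectional curvature. Each homotopy class of maps $M\to N$, relative to $\partial M$, admits a constant $C$ such that
\[
\|df\|\le\|dh\|+C\|\tau(f)\|
\]
for all $f$ and $h$ in the class. If $\partial M\neq\emptyset$, one can take $C=2\lambda(M)^{-1/2}$.
\end{theorem}

In particular, $h$ may be any of the harmonic maps that the class contains by \cite{ES} and \cite{H}. Their existence played no part in the proof.

Let $M$ be closed, with $\Ric^M\ge-\kappa$ and $\kappa\ge0$. For instance, one may take $\kappa=\|\Ric^M\|_\infty$. The integrated Bochner formula \cite{ES}, with summation over an orthonormal frame, reads
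\begin{align*}
\|\nabla df\|^2=\|\tau(f)\|^2&-\int_M\langle df(\Ric^Me_a),df(e_a)\rangle\\
&+\int_M\langle R^N(df(e_a),df(e_b))df(e_b),df(e_a)\rangle .
\end{align*}
The last integral is nonpositive, so
\[
\|df\|^2+\|\nabla df\|^2\le\|\tau(f)\|^2+(1+\kappa)\|df\|^2.
\]
Taking square roots and inserting Theorem \ref{energy}, we arrive at the main estimate.

\begin{theorem}\label{hessian}
Let $M$ and $N$ be closed, with $\Ric^M\ge-\kappa$, $\kappa\geq 0$, and $N$ of nonpositive sectional curvature. Each homotopy class admits a constant $C$ such that, for all $f$ and $h$ in the class,
\[
\big(\|df\|^2+\|\nabla df\|^2\big)^{1/2}\le C\|\tau(f)\|+\sqrt{1+\kappa}\,\|dh\|.
\]
Consequently, for every $C_2>1+\kappa$ there is a $C_1$, depending only on $C_2$, $M$, $N$ and the class, with
\begin{equation}\label{squared}
\int_M|df|^2+\int_M|\nabla df|^2\le C_1\int_M|\tau(f)|^2+C_2\int_M|dh|^2 .
\end{equation}
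\end{theorem}

\noindent{\bf Remark.} In \cite{CJ}, \eqref{squared} is stated for harmonic $h$ with $C_2=1+\|\Ric^M\|_\infty$. The following example shows that this endpoint has to be excluded.

Take a closed oriented hyperbolic surface and a collar $|r|<2b$, $b\le1$, around a simple closed geodesic. The metric there is $dr^2+\cosh^2r\,d\theta^2$, with $\theta\in\R/\ell\mathbb Z$. Choose a smooth even function $\chi\ge0$ that equals $12r^2$ near $0$, equals $\cosh r$ for $|r|\ge b$, and has $\int_0^b\chi=\sinh b$. Define $\phi$ by
\[
\phi''=\chi,\qquad\phi'(0)=0,\qquad\phi(b)=\cosh b.
\]
Then $\phi=\cosh r$ for $|r|\ge b$, and $\phi=\phi(0)+r^4$ near $0$. Also $\phi\ge\phi(0)\ge\cosh b-b\sinh b>0$. Replacing $\cosh r$ by $\phi$ gives a closed surface $N$ of nonpositive curvature, since the curvature in the collar is $-\phi''/\phi$.

Let $M=\R/\ell\mathbb Z$ and $f_r(\theta)=(r,\theta)$. Then $\Ric^M=0$, the map $h=f_0$ is harmonic, $|df_r|=\phi(r)$ and $|\tau(f_r)|=|\phi\phi'|(r)$. With $C_2=1$, \eqref{squared} would give
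\[
2\phi(0)r^4\le\phi(r)^2-\phi(0)^2\le C_1(\phi\phi')^2(r)=O(r^6)
\]
as $r\to0$, which is impossible.

The same maps contradict \cite[Lemma 2.2]{CJ}. Together with \cite[(2.5)]{CJ}, that lemma would place $f_r$ within $L^2$ distance $O(|r|^3)$ of a homotopic harmonic map. By the flat strip theorem these harmonic maps are the rotations of $f_0$, and their distance from $f_r$ is at least $\sqrt\ell\,|r|$.

\section{The Dirichlet problem}

From now on $N$ need only be complete. Let $\Omega$ be a relatively compact domain in an $m$-dimensional manifold $M$, with nonempty smooth boundary and first Dirichlet eigenvalue $\lambda(\Omega)$. Let $g\in C^{2,\alpha}(\overline\Omega,N)$, $0<\alpha<1$. Let $V(x,y)\in T_yN$ be of class $C^1$ on $\overline\Omega\times N$, and assume that its covariant derivative in $y$ satisfies
\begin{equation}\label{mono}
\langle\nabla_XV,X\rangle\ge-\mu|X|^2\quad(X\in TN),\qquad\mu<\lambda(\Omega).
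\end{equation}

Each map homotopic to $g$ relative to $\partial\Omega$ can be written uniquely as $f=\exp_g\xi$, where $\xi$ is a section of $g^{-1}TN$ vanishing on $\partial\Omega$. We lift $g$ to the universal cover of $\overline\Omega$ and put $\tf=\exp_{\tg}\xi$, so that $d(\tf,\tg)=|\xi|$. We shall also use fields $W(x,y)$ defined only on the universal covers. These will be $\rho$-equivariant, so that $W(f):=W(\cdot,\tf)$ is still a section of $f^{-1}TN$.

Both of our estimates come from one inequality. Let $a(t),b(t)$ be $C^2$ curves in $\tN$ with $a(0)\ne b(0)$. Let $\nu_a,\nu_b$ be the initial and final unit tangents of the geodesic from $a(0)$ to $b(0)$. The Hessian of $d$ is nonnegative, so the chain rule gives, at $t=0$,
\begin{equation}\label{convex}
\frac{d^2}{dt^2}\,d(a,b)\ge\langle\nabla_t\dot b,\nu_b\rangle-\langle\nabla_t\dot a,\nu_a\rangle .
\end{equation}
We apply it to the images of $m$ geodesics issuing from a point in orthonormal directions. The accelerations of these images add up to the tension field.

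\begin{lemma}\label{height}
Let $W$ be a continuous field, $C^1$ in $y$, that satisfies \eqref{mono}. If $f=\exp_g\xi\in C^2(\overline\Omega,N)$ solves $\tau(f)=W(f)$, and $|\tau(g)-W(g)|\le K$, then
\[
|\xi|\le C(\Omega,\mu)\,K\dist(\cdot,\partial\Omega).
\]
\end{lemma}

\begin{proof}
Put $u=d(\tg,\tf)$. Where $u>0$, we use \eqref{convex} and then integrate \eqref{mono} along the geodesic from $\tg(x)$ to $\tf(x)$ to get
\[
\Delta u\ge\langle W(f),\nu_f\rangle-\langle W(g),\nu_g\rangle-K\ge-\mu u-K .
\]
Since $\mu<\lambda(\Omega)$, the problem $\Delta\psi+\mu\psi=-1$, $\psi|_{\partial\Omega}=0$, has a smooth solution $\psi\ge0$. The Lipschitz function $v=(u-K\psi)_+$ vanishes on $\partial\Omega$ and satisfies $\Delta v+\mu v\ge0$ where it is positive. Testing with $(v-\varepsilon)_+$ and letting $\varepsilon\to0$ gives $\int|\nabla v|^2\le\mu\int v^2$. Hence $v=0$, and $u\le K\psi\le CK\dist(\cdot,\partial\Omega)$.
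\end{proof}

\begin{lemma}\label{gradient}
Let $f=\exp_g\xi\in C^2(\overline\Omega,N)$ and $K>0$ satisfy
\[
|\tau(f)|\le K,\qquad|dg|\le K,\qquad|\xi|\le K\dist(\cdot,\partial\Omega).
\]
Then $|df|\le C(\Omega)K$.
\end{lemma}

\begin{proof}
Let $\Ric^M\ge-\kappa$ on $\overline\Omega$, with $\kappa\ge0$. Choose $\delta\in(0,1]$ smaller than the injectivity radius of $M$ at all points of $\overline\Omega$, and with $\kappa\delta^2\le1$. Put
\[
R=\max_{\overline\Omega}\dist(\cdot,\partial\Omega),\qquad A=\frac{2K(R+\delta)}{\delta^2},\qquad\omega(s)=A(2\delta s-s^2).
\]
Consider the compact family of unit speed geodesics $c:[0,s]\to M$ that lie in $\overline\Omega$ and have $0\le s\le\delta$. Let $\ell(c)$ be the distance between the values of $\tf$ at the two ends of a lift of $c$. We claim that $\ell(c)\le\omega(s)$. Letting $s\to0$ then gives $|df(e)|\le2A\delta$ for unit vectors $e$, which proves the lemma.

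If the claim fails, $\ell(c)-\omega(s)$ has a positive maximum at some $c$, with ends $x,y$ and length $s>0$. Comparison with $\tg$ gives
\[
\ell(c)\le K\big(\dist(x,\partial\Omega)+s+\dist(y,\partial\Omega)\big).
\]
If $c$ meets $\partial\Omega$, the right side is at most $2Ks\le A\delta s\le\omega(s)$. If $s=\delta$, it is at most $K(2R+\delta)\le\omega(\delta)$. So $c$ lies in $\Omega$ and $s<\delta$, and both ends can be moved freely.

Take a parallel orthonormal frame $e_1=\dot c,e_2,\dots,e_m$ along $c$. Move the pair $(x,y)$ along geodesics with the $m$ initial velocities
\[
(e_1,-e_1),\ (e_2,e_2),\ \dots,\ (e_m,e_m),
\]
and let $\mathcal L$ denote the sum of the $m$ second derivatives at $t=0$. Since $\ell(c)>0$, \eqref{convex} gives
\[
\mathcal L\ell\ge-|\tau(f)(x)|-|\tau(f)(y)|\ge-2K.
\]
In the first motion, the length of the geodesic is $s-2t$. In the others its first derivative vanishes. By the second variation formula for the comparison curves $\exp_c(te_i)$, its second derivatives add up to at most $-\int_c\Ric^M(\dot c,\dot c)\le\kappa s$. As $0\le\omega'\le2A\delta$, it follows that
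\[
\mathcal L\,\omega(s)\le4\omega''(s)+\kappa s\,\omega'(s)\le-8A+2A\kappa\delta^2\le-6A.
\]
Thus $\mathcal L(\ell-\omega)\ge6A-2K>0$, which cannot happen at a maximum.
\end{proof}

\begin{theorem}\label{dirichlet}
Let $N$ be complete with nonpositive sectional curvature, and let $V$ satisfy \eqref{mono}. Then the problem
\[
\tau(f)=V(x,f)\ \text{ in }\Omega,\qquad f=g\ \text{ on }\partial\Omega
\]
has exactly one solution $f\in C^{2,\alpha}(\overline\Omega,N)$ homotopic to $g$ relative to $\partial\Omega$.
\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{height} with $K=0$ and a second solution in place of $g$.

For existence we first deform the equation into one that $g$ solves. On the universal covers, set
\[
q=\exp_{\tg}\big(V(g)-\tau(g)\big),\qquad V_t(x,y)=V(x,y)-(1-t)\exp_y^{-1}q(x),
\]
for $0\le t\le1$. The field $-\exp_y^{-1}q$ is the gradient of the convex function $\frac12d^2(\cdot,q)$, so every $V_t$ satisfies \eqref{mono}. Also $V_0(g)=\tau(g)$ and $V_1=V$.

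Fix $p>m/(1-\alpha)$. The space $\mathcal X$ of $W^{2,p}$ sections of $g^{-1}TN$ vanishing on $\partial\Omega$ embeds compactly in $C^{1,\alpha}$. By linear theory, the connection Laplacian $\Delta:\mathcal X\to L^p$ is an isomorphism, and $\Delta\xi\in C^\alpha$ implies $\xi\in C^{2,\alpha}$. (Its principal part is scalar, so the estimates of \cite[Chapters 6 and 9]{GT} apply.) For $\xi\in\mathcal X$ and $f=\exp_g\xi$, the chain rule gives
\[
\Phi(t,\xi):=(d\exp_g)_\xi^{-1}\big(\tau(f)-V_t(f)\big)=\Delta\xi+Q(t,x,\xi,\nabla\xi).
\]
Here $Q$ is locally $C^\alpha$ in $x$ and has continuous first derivatives in its other arguments. Thus $\Phi:[0,1]\times\mathcal X\to L^p$ is $C^1$, and its zeros are of class $C^{2,\alpha}$. Let $I$ be the set of $t\in[0,1]$ for which $\Phi(t,\cdot)$ has a zero. It contains $0$.

The set $I$ is open. Indeed, $\partial_\xi\Phi$ is a compact perturbation of $\Delta$ and so has index zero. At a zero of $\Phi$, the isomorphism $(d\exp_g)_\xi$ takes an element of its kernel to a field $\eta$ along $f$ that vanishes on $\partial\Omega$ and solves the linearized equation
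\[
\Delta\eta+R^N(\eta,df(e_a))df(e_a)=\nabla_\eta V_t .
\]
Multiply by $\eta$ and integrate. The sign of the curvature and \eqref{mono} give
\[
\lambda(\Omega)\int_\Omega|\eta|^2\le\int_\Omega\big|\nabla|\eta|\big|^2\le\int_\Omega|\nabla\eta|^2\le\mu\int_\Omega|\eta|^2.
\]
Hence $\eta=0$, and the implicit function theorem applies.

The set $I$ is closed. For all zeros $(t,\xi)$ of $\Phi$, Lemma \ref{height} gives $|\xi|\le C\dist(\cdot,\partial\Omega)$ with a single constant $C$. Since $N$ is complete, $\tau(f)=V_t(f)$ is then uniformly bounded. Lemma \ref{gradient} bounds $df$, and therefore the derivative of $\xi=\exp_{\tg}^{-1}\tf$. So $\Delta\xi=-Q$ is uniformly bounded, and the zeros form a bounded subset of $[0,1]\times\mathcal X$. Any sequence of zeros has a subsequence along which $t$ converges and $\xi$ converges weakly in $\mathcal X$ and strongly in $C^1$. The limit is again a zero.

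It follows that $1\in I$.
\end{proof}

\noindent{\bf Remark.} The theorem fails for $\mu=\lambda(\Omega)$. Take $N=\R$, $g=0$ and $V(y)=1-\lambda(\Omega)y$. Integration against a positive first eigenfunction shows that $\Delta f+\lambda(\Omega)f=1$ has no solution vanishing on $\partial\Omega$.

\end{document}
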